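\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bK}{\mathbf K}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bQ}{\mathbf Q}\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}\newcommand{\bO}{\mathbf 0}
\newcommand{\Sig}{\boldsymbol\Sigma}\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\Lam}{\boldsymbol\Lambda}
\newcommand{\x}{\boldsymbol x}\newcommand{\y}{\boldsymbol y}\newcommand{\z}{\boldsymbol z}
\newcommand{\g}{\boldsymbol g}\newcommand{\w}{\boldsymbol w}\newcommand{\e}{\boldsymbol e}
\newcommand{\va}{\boldsymbol a}\newcommand{\vb}{\boldsymbol b}
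\newcommand{\vu}{\boldsymbol u}\newcommand{\vv}{\boldsymbol v}
\newcommand{\CN}{\mathcal{CN}}\newcommand{\diag}{\mathrm{diag}}
\allowdisplaybreaks

\begin{document}
\title{Interference-Free Capacity Regions and Corner Points of\\ Vector Gaussian Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is found for a two-user vector (MIMO) Gaussian interference channel to support both single-user capacities at once. It applies to all channel matrices, under covariance, total power or per-antenna power constraints. It differs from the very strong interference condition by the secrecy capacity of an associated wiretap channel. The largest rate of one user while the other is at capacity is also found for aligned weak interference, for aligned strong interference under a rank condition, and for an open set of non-aligned channels. This gives both corner points of every MISO and every SIMO interference channel under total power constraints.
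\end{abstract}

\section{Introduction}

In an interference channel (IC), two transmitter--receiver pairs share a medium and each receiver hears both transmitters. A basic question is when this sharing costs nothing. Carleial \cite{Car} showed that it costs nothing on the scalar Gaussian IC if each receiver can decode the interference first, treating its own signal as noise. Han and Kobayashi \cite{HK} and Sato \cite{Sato} found the capacity region for strong interference. For general scalar channels, the Han--Kobayashi region is within one bit of capacity \cite{ETW}.

A second question asks how fast one user can transmit when the other must keep its single-user capacity. The answer is a \emph{corner point} of the capacity region. Costa \cite{Costa} proposed its value for scalar weak interference, and Sason \cite{Sason} pointed out a gap in the argument. Bustin, Poor and Shamai \cite{BPS} studied the problem through estimation errors. Polyanskiy and Wu \cite{PW} settled it using transportation inequalities.

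We consider both questions for the multiple-input multiple-output (MIMO) IC
\begin{equation}\label{model}
\y_1=\bH_1\x_1+\bH_2\x_2+\z_1,\qquad \y_2=\bH_3\x_1+\bH_4\x_2+\z_2 .
\end{equation}
User $i$ has $t_i$ transmit and $r_i$ receive antennas. The complex matrices $\bH_k$ are fixed and known everywhere, and $\z_i\sim\CN(\bO,\bI)$ is independent over time. The messages are independent and uniform. Codes of length $n$ satisfy
\begin{equation}\label{cov}
\frac1n\sum_{j=1}^nE\big[\x_{ij}\x_{ij}^\dagger\big]\preceq\bS_i,\qquad i=1,2,
\end{equation}
for given $\bS_i\succeq\bO$. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability.

Shang, Chen, Kramer and Poor \cite{SCKP} extended the very strong, strong, noisy and mixed interference regimes to (\ref{model}). Their conditions are sufficient ones. Further sufficient conditions are given in \cite{AV,SP}, and in \cite{SSEP} for parallel and fading channels. The capacity region is known to within a number of bits that depends only on the antenna numbers \cite{TT,KV}. Such approximations cannot decide whether the loss due to interference is exactly zero.

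Multiple antennas give a transmitter two ways to avoid harming the other link. It can send a signal that the other receiver decodes, as in \cite{Car}. It can also send a signal that arrives orthogonally to the desired one, as in opportunistic interference alignment \cite{Per}. In this paper we show that no code does better than a superposition of the two. This determines exactly which MIMO ICs have an interference-free capacity region, and it gives the corner points for several large classes of channels. We also show that the aligned conditions of \cite{SCKP} for one-sided interference are necessary, apart from explicit exceptions.

The converse has three steps. First, the output of a capacity-achieving code can be replaced by Gaussian noise. This idea is due to \cite{PW}. Second, the part of the interference that overlaps the desired signal must then be known at the receiver to arbitrary precision. For scalar channels, compare \cite{BPS}. Third, the remaining rate is bounded by a wiretap expression, using channel enhancement as in \cite{LS,BLPS}. The codes are Han--Kobayashi codes. A related use of superposition to limit disturbance appears in \cite{BE}.

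These results stop short of the whole capacity region. We do not determine the boundary between the two corners in general, nor the corner points outside the hypotheses of Theorems \ref{th:weak}--\ref{th:non}. Theorem \ref{th:free} and the outer bound of Theorem \ref{th:outer} hold without restriction.

Section II states the results, Section III gives examples, and Section IV contains the proofs. We use the following notation.
\begin{itemize}
\item $|\bA|$, $\bA^\dagger$ and $\|\bA\|$ are the determinant, conjugate transpose and spectral norm. $\bA\preceq\bB$ means that $\bB-\bA$ is positive semi-definite.
\item $\x^n$ stacks $\x_1,\dots,\x_n$, and $\bH\x^n$ applies $\bH$ to each of them.
\item $\CN(\bO,\Sig)$ is the circularly symmetric complex Gaussian law with covariance $\Sig$.
\item Logarithms are natural, and $\log^+\lambda=\max\{\log\lambda,0\}$.
\end{itemize}

\section{Main Results}

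Write $\bG_k=\bH_k^\dagger\bH_k$ and $\Sig_1=\bH_1\bS_1\bH_1^\dagger$, and let
\begin{align*}
C_1&=\log|\bI+\bH_1\bS_1\bH_1^\dagger|, & T_1&=\log|\bI+\bH_1\bS_1\bH_1^\dagger+\bH_2\bS_2\bH_2^\dagger|,\\
C_2&=\log|\bI+\bH_4\bS_2\bH_4^\dagger|, & T_2&=\log|\bI+\bH_3\bS_1\bH_3^\dagger+\bH_4\bS_2\bH_4^\dagger| .
\end{align*}
Let $\bPi_2$ be the orthogonal projection onto the null space of $\bS_1\bH_1^\dagger\bH_2\bS_2^{1/2}$. Let $\bPi_1$ be the one onto the null space of $\bS_2\bH_4^\dagger\bH_3\bS_1^{1/2}$. Define
\begin{equation}\label{sbar}
\bar\bS_i=\bS_i^{1/2}\bPi_i\bS_i^{1/2}\preceq\bS_i,\qquad i=1,2 .
\end{equation}
A signal with covariance $\bar\bS_2$ reaches receiver 1 orthogonally to the range of $\Sig_1$. It need not be nulled there.

For positive semi-definite $\bG,\bG',\bS$ of the same size, the eigenvalues $\lambda_m$ of $(\bI+\bG'\bS)^{-1}(\bI+\bG\bS)$ are positive. Put
\begin{equation}\label{psi}
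\psi(\bG,\bG';\bS)=\sum_m\log^+\lambda_m .
\end{equation}
This is the secrecy capacity of a MIMO wiretap channel whose two channel matrices have Gram matrices $\bG$ and $\bG'$, under the covariance constraint $\bS$ \cite{LS,BLPS}. We call $\bK$ \emph{optimal} for $\psi(\bG,\bG';\bS)$ if $\bO\preceq\bK\preceq\bS$ and
\begin{equation}\label{optK}
\log|\bI+\bG\bK|-\log|\bI+\bG'\bK|=\psi(\bG,\bG';\bS).
\end{equation}
Such a matrix is constructed in Appendix A.

The cross link $\bH_3$ is \emph{aligned weak} if $\bS_1^{1/2}\bG_3\bS_1^{1/2}\preceq\bS_1^{1/2}\bG_1\bS_1^{1/2}$, and \emph{aligned strong} if the reverse inequality holds. For $\bH_2$, compare $\bG_2$ with $\bG_4$ using $\bS_2$. These are the conditions of \cite{SCKP} in Gram form.

\subsection{Interference-free capacity region of MIMO IC}

\begin{theorem}\label{th:free}
The capacity region of the MIMO IC (\ref{model}) is the rectangle $[0,C_1]\times[0,C_2]$ if and only if
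\begin{align}
C_1+C_2&\le T_1+\psi(\bG_4,\bG_2;\bar\bS_2)\quad\text{and}\label{free1}\\
C_1+C_2&\le T_2+\psi(\bG_1,\bG_3;\bar\bS_1).\label{free2}
\end{align}
\end{theorem}

No assumption is made on the sizes or ranks of the matrices. If $\bH_3=\bO$, then (\ref{free2}) holds automatically.

The $\psi$ terms have a simple meaning. Suppose user 2 puts a private layer with covariance $\bK\preceq\bar\bS_2$ in the directions that user 1 does not occupy. This layer carries $\log|\bI+\bG_4\bK|$ nats. It also adds noise in dimensions that receiver 1 could have used to decode the rest of the interference, which costs $\log|\bI+\bG_2\bK|$ nats. The best net gain is $\psi(\bG_4,\bG_2;\bar\bS_2)$.

Dropping the $\psi$ terms gives the very strong interference condition of \cite[Theorem 2]{SCKP}. The two conditions can be far apart, as Example \ref{ex:miso} shows. They agree in the following case.

\begin{proposition}\label{pr:vs}
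If $\bS_1\bH_1^\dagger\bH_2$ and $\bS_2\bH_4^\dagger\bH_3$ have full column rank, then $(C_1,C_2)$ is achievable if and only if $C_1+C_2\le\min\{T_1,T_2\}$.
\end{proposition}

\subsection{Corner point of MIMO IC under aligned weak interference}

Let $R_2^*$ be the largest $R_2$ such that $(C_1,R_2)$ is in the capacity region. The other corner is obtained by exchanging the users. Put
\[
\widetilde\bG_4=\bH_4^\dagger\big(\bI+\bH_3\bS_1\bH_3^\dagger\big)^{-1}\bH_4 .
\]

\begin{theorem}\label{th:weak}
If $\bH_3$ is aligned weak, then for arbitrary $\bH_2$ and $\bH_4$,
\begin{equation}\label{weak}
R_2^*=\min\Big\{\log|\bI+\widetilde\bG_4\bS_2|,\ \ T_1-C_1+\psi(\widetilde\bG_4,\bG_2;\bar\bS_2)\Big\}.
\end{equation}
\end{theorem}

Taking $\bH_3=\bO$ gives the corner of every MIMO Z interference channel (ZIC) at which the interfered user is at capacity.

In the scalar case, let $\bH_1=\bH_4=1$, $\bH_2=\sqrt a>0$, $\bH_3=\sqrt b\le1$ and $\bS_i=P_i>0$. Then $\bar\bS_2=0$, and (\ref{weak}) becomes
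\[
R_2^*=\min\Big\{\log\Big(1+\frac{P_2}{1+bP_1}\Big),\ \log\Big(1+\frac{aP_2}{1+P_1}\Big)\Big\},
\]
in agreement with \cite{PW}.

\subsection{Corner point of MIMO IC under aligned strong interference}

\begin{theorem}\label{th:strong}
Suppose that $\bH_3$ is aligned strong, and that either $\bH_2\bar\bS_2=\bO$ or $\bar\bS_2=\bS_2$. Let $\rho=T_1-C_1-\log|\bI+\bG_2\bar\bS_2|$. Then
\begin{equation}\label{strong}
R_2^*=\min\left\{\begin{array}{c}
C_2\\ T_2-C_1\\ \rho+\log|\bI+\bG_4\bar\bS_2|\\
\rho-C_1+\log|\bI+\bH_3\bS_1\bH_3^\dagger+\bH_4\bar\bS_2\bH_4^\dagger|
\end{array}\right\}.
\end{equation}
\end{theorem}

The condition on $\bar\bS_2$ holds if $\Sig_1$ is nonsingular, if $\bS_1\bH_1^\dagger\bH_2$ has full column rank, or if $t_2=1$.

\subsection{Corner point and sum-rate capacity without alignment}

When a cross link is strong in some directions and weak in others, the optimal matrix in (\ref{optK}) gives a natural way to split the message.

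\begin{theorem}\label{th:non}
Suppose that $\bar\bS_2=\bO$. Let $\bK$ be optimal for $\psi(\bG_1,\bG_3;\bS_1)$, and let
\[
\rho'=\min\{T_1-C_1,\ T_2-C_1+\psi(\bG_1,\bG_3;\bS_1)\}.
\]
If
\begin{equation}\label{noncond}
\rho'\le\log|\bI+\bH_3\bK\bH_3^\dagger+\bH_4\bS_2\bH_4^\dagger|-\log|\bI+\bG_3\bK|,
\end{equation}
then $R_2^*=\rho'$.
\end{theorem}

For the ZIC, the same splitting gives a sum-rate capacity. It also shows exactly where the formulas of \cite[Theorems 3 and 5]{SCKP} are valid.

\begin{theorem}\label{th:Z}
Let $\bH_3=\bO$.

(a) Let $\bK$ be optimal for $\psi(\bG_4,\bG_2;\bS_2)$. The sum-rate capacity is $T_1+\psi(\bG_4,\bG_2;\bS_2)$ if
\begin{equation}\label{Zcond}
T_1-\log|\bI+\Sig_1+\bH_2\bK\bH_2^\dagger|\le C_2-\log|\bI+\bG_4\bK| .
\end{equation}

(b) The capacity region is $\{0\le R_i\le C_i,\ R_1+R_2\le T_1\}$ if and only if $\bH_2$ is aligned strong or $T_1\ge C_1+C_2$.

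(c) The sum-rate capacity is $T_1-\log|\bI+\bG_2\bS_2|+C_2$, the rate of treating interference as noise with covariances $\bS_1,\bS_2$, if and only if $\bH_2$ is aligned weak or $\Sig_1\bH_2\bS_2=\bO$.
\end{theorem}

\subsection{Generalizations}

The converses above follow from an outer bound that also applies away from the corner. Define
\begin{equation}\label{Q}
\bQ=\bH_2^\dagger\big[\bI-(\bI+\Sig_1)^{-1}\big]\bH_2,\qquad
\bS_{2,k}=\bS_2(\bI+k\bQ\bS_2)^{-1}.
\end{equation}
With $\sigma_1=\|\bI+\Sig_1\|$ and $\sigma_2=\|\bI+\bH_3\bS_1\bH_3^\dagger\|$, let
\[
\eta_i(\delta)=\delta+2\sqrt{r_i\sigma_i\delta}+\sigma_i\delta,\qquad
\theta_k(\delta)=T_1-C_1+(k+1)\eta_1(\delta).
\]

\begin{theorem}\label{th:outer}
Let $(R_1,R_2)$ be in the capacity region of any MIMO IC (\ref{model}), and let $\delta=C_1-R_1$. For every integer $k\ge1$,
\begin{align}
R_2&\le\theta_k(\delta)+\psi(\bG_4,\bG_2;\bS_{2,k}),\label{O1}\\
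R_2&\le\min\big\{\log|\bI+\widetilde\bG_4\bS_2|,\ \theta_k(\delta)+\psi(\widetilde\bG_4,\bG_2;\bS_{2,k})\big\}
+\eta_2\big(\delta+\psi(\bG_3,\bG_1;\bS_1)\big),\label{O2}\\
R_1+R_2&\le\min\big\{T_2,\ \theta_k(\delta)+\log|\bI+\bH_3\bS_1\bH_3^\dagger+\bH_4\bS_{2,k}\bH_4^\dagger|\big\}
+\psi(\bG_1,\bG_3;\bS_1).\label{O3}
\end{align}
Moreover, $\bS_{2,k}\to\bar\bS_2$ as $k\to\infty$.
\end{theorem}

Next, replace (\ref{cov}) by the requirement that its left side lie in a set $\mathcal P_i$ of positive semi-definite matrices. We assume that $\mathcal P_i$ is compact, and that $\bO\preceq\bS'\preceq\bS\in\mathcal P_i$ implies $\bS'\in\mathcal P_i$. Total and per-antenna power constraints have this form. Let $\mathcal P_i^*$ be the set of $\bS_i\in\mathcal P_i$ that maximize $C_i$.

\begin{proposition}\label{pr:power}
Under the constraints $\mathcal P_1,\mathcal P_2$, the following hold.

(a) The two single-user capacities are simultaneously achievable if and only if (\ref{free1}) and (\ref{free2}) hold for some $(\bS_1,\bS_2)\in\mathcal P_1^*\times\mathcal P_2^*$.

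(b) Suppose that every pair in $\mathcal P_1^*\times\mathcal P_2$ satisfies the hypotheses of Theorem \ref{th:weak} or of Theorem \ref{th:strong}. Then $R_2^*$ is the maximum over these pairs of the corresponding expression (\ref{weak}) or (\ref{strong}).
\end{proposition}

Under total power constraints, (a) is a closed-form test at the water-filling covariances. Part (b) covers all multiple-input single-output (MISO) and single-input multiple-output (SIMO) channels.

\begin{proposition}\label{pr:miso}
Assume positive total power constraints and nonzero $\bH_1,\bH_4$. If $r_1=r_2=1$ or $t_1=t_2=1$, then Proposition \ref{pr:power}(b) gives both corner points, for all cross links.
\end{proposition}

\section{Numerical Results}

\begin{example}\label{ex:miso}
Let $\bH_1=\bH_4=[1\ \ 1]$, $\bH_2=\bH_3=[\sqrt a\ \ 0]$ with $a>0$, and $\bS_1=\bS_2=P\bI$. Then $\bar\bS_i=\diag(0,P)$, and both $\psi$ terms equal $\log(1+P)$. By Theorem \ref{th:free}, interference costs nothing if and only if
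\[
a\ge\frac{1+2P}{1+P}.
\]
The very strong interference condition is $a\ge2(1+2P)$. At $P=100$ the two thresholds are $1.99$ and $402$. The exact threshold is below $2$ for every $P$, so the cross links may have smaller norm than the direct links.
\end{example}

\begin{example}
Let $\bH_3=\bO$, $\bS_1=1$, $\bS_2=\bI$, and
\[
\bH_1=\begin{bmatrix}1\\0\end{bmatrix},\qquad
\bH_2=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad \bH_4=3\bI .
\]
Here $\bar\bS_2$ is the projection onto $[1\ \ {-1}]^\dagger$. We have $T_1-C_1=\log(7/2)$ and $\psi(\bG_4,\bG_2;\bar\bS_2)=\log(20/3)$. Theorem \ref{th:weak} gives $R_2^*=\log(70/3)=3.150$.

Making all the interference decodable achieves only $1.253$, and sending only in the orthogonal direction achieves $2.303$. The sum-rate capacity of \cite[Theorem 5]{SCKP} implies only $R_2^*\le\log70=4.248$.
\end{example}

\begin{example}
Let $\bS_1=\bS_2=\bH_1=\bI$, $\bH_2=4\bI$, $\bH_4=\sqrt{10}\,\bI$ and $\bG_3=\diag(1/2,3/2)$, all of size $2\times2$. The link $\bH_3$ is neither aligned weak nor aligned strong. With $\bK=\diag(1,0)$, condition (\ref{noncond}) reads $\log(575/12)\le\log(253/3)$. Hence $R_2^*=\log(575/12)=3.869$.

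The inequality is strict, and no eigenvalue in (\ref{psi}) equals one, so the matrix $\bK$ of Appendix A varies continuously near this channel. Theorem \ref{th:non} therefore applies to all nearby channels, diagonal or not.
\end{example}

\begin{example}
Consider the MISO IC with total powers $P_1=1$ and $P_2=2$, and with
\[
\bH_1=[1\ \ 0],\quad\bH_2=[\sqrt2\ \ 0],\quad\bH_3=[0\ \ 1],\quad\bH_4=[1\ \ 1].
\]
Let $\bS_2$ have diagonal entries $p>0$, $q$ and off-diagonal entry $\xi$. Then (\ref{weak}) equals
\[
\min\big\{\log(1+p+q+2\,\mathrm{Re}\,\xi),\ \log(1+p)+\log(1+q-|\xi|^2/p)\big\}.
\]
The choice $p=q=1$, $\xi=(\sqrt3-1)/2$ gives $\log(2+\sqrt3)=1.317$. Every rank-one $\bS_2$, including those with $p=0$, gives at most $\log3=1.099$. So beamforming cannot reach this corner.
\end{example}

\section{Proofs of the Main Results}

\subsection{Preliminaries}

All matrices $\bG,\bG',\bD,\bS$ in this subsection are positive semi-definite.

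\begin{lemma}\label{le:psi}
(a) The eigenvalues in (\ref{psi}) are positive, $\psi$ is continuous, and an optimal $\bK$ exists.

(b) $\psi(\bG,\bG';\bS)=0$ if and only if $\bS^{1/2}\bG\bS^{1/2}\preceq\bS^{1/2}\bG'\bS^{1/2}$. Also,
\[
\psi(\bG,\bG';\bS)-\psi(\bG',\bG;\bS)=\log|\bI+\bG\bS|-\log|\bI+\bG'\bS| .
\]

(c) Let $\bS_{\bD}=\bS(\bI+\bD\bS)^{-1}$. Then $\bS_{\bD}\succeq\bO$, and
\[
\psi(\bG+\bD,\bG'+\bD;\bS)=\psi(\bG,\bG';\bS_{\bD}),\qquad
\frac{|\bI+(\bG+\bD)\bS|}{|\bI+\bD\bS|}=|\bI+\bG\bS_{\bD}| .
\]
As $k\to\infty$, $\bS_{k\bD}\to\bS^{1/2}\bPi\bS^{1/2}$, where $\bPi$ projects onto the null space of $\bD\bS^{1/2}$.
\end{lemma}
Proof: See Appendix A.

The next lemma describes how the information carried by a fixed code depends on the channel. Its parts are standard, and (d) is the wiretap converse of \cite{LS,BLPS}.

\begin{lemma}\label{le:J}
Let $\x^n$ satisfy $\frac1n\sum_jE[\x_j\x_j^\dagger]\preceq\bS$. Define $J(\bG)=I(\x^n;\bG^{1/2}\x^n+\z^n)$, where $\z^n$ is independent $\CN(\bO,\bI)$ noise.

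(a) $I(\x^n;\bH\x^n+\z^n)=J(\bH^\dagger\bH)$ for every $\bH$, and $J$ is nondecreasing.

(b) If $\bG\preceq\bG'$, then $J(\bG'+\bD)-J(\bG')\le J(\bG+\bD)-J(\bG)$.

(c) $J(\bG+\bD)-J(\bG)\le n\log|\bI+(\bG+\bD)\bS|-n\log|\bI+\bG\bS|$.

(d) $J(\bG)-J(\bG')\le n\,\psi(\bG,\bG';\bS)$.
\end{lemma}
Proof: See Appendix B.

The last lemma is a vector form of the replacement argument of \cite{PW}.

\begin{lemma}\label{le:rep}
Let $\x^n$ be as in Lemma \ref{le:J}. Let $\bH$ have $r$ rows, and put $\Sig=\bI+\bH\bS\bH^\dagger$ and $\sigma=\|\Sig\|$. Suppose that $J(\bH^\dagger\bH)\ge n(\log|\Sig|-\delta)$. Let $\g^n$ be i.i.d.\ $\CN(\bO,\Sig)$, and let $\w^n$ have finite second moments and be independent of $(\x^n,\z^n,\g^n)$. Then
\[
h(\w^n+\bH\x^n+\z^n)\le h(\w^n+\g^n)+n\big(2\sqrt{r\sigma\delta}+\sigma\delta\big).
\]
\end{lemma}
Proof: See Appendix C.

For achievability we use Gaussian random codes with superposition, successive decoding and simultaneous non-unique decoding \cite{EK}. To \emph{split} user $i$ at $\bK\preceq\bS_i$ means to send $\x_i=\vu_i+\vv_i$. The common layer $\vu_i$ has covariance $\bS_i-\bK$ and rate $R_{ic}$. The private layer $\vv_i$ has covariance $\bK$ and rate $R_{ip}$. We write decoding constraints as non-strict inequalities, since the capacity region is closed.

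Suppose that user 2 is split at $\bK\preceq\bar\bS_2$. By (\ref{sbar}), $\Sig_1\bH_2\bK=\bO$, and so
\begin{equation}\label{factor}
\bI+\Sig_1+\bH_2\bK\bH_2^\dagger=(\bI+\Sig_1)(\bI+\bH_2\bK\bH_2^\dagger).
\end{equation}
Hence receiver 1 can decode $\vu_2$, treating everything else as noise, if
\begin{equation}\label{common}
R_{2c}\le T_1-C_1-\log|\bI+\bG_2\bK| .
\end{equation}
The right side is a mutual information and is nonnegative. The receiver then subtracts $\bH_2\vu_2$ and projects onto the range of $\Sig_1$. This removes $\bH_2\vv_2$ and keeps $\bH_1\x_1$. Thus, under (\ref{common}), user 1 has its interference-free channel.

\subsection{Proof of Theorem \ref{th:outer}}

We prove this theorem first because the other converses use it. The bounds are continuous in the rates, so it suffices to treat an achievable pair. By Fano's inequality, $I(\x_i^n;\y_i^n)\ge n(R_i-\epsilon_n)$ with $\epsilon_n\to0$. Subtracting the means of the inputs changes no mutual information and preserves (\ref{cov}), so we assume zero means. Let $J_i$ be the function of Lemma \ref{le:J} for $\x_i^n$, and put $\delta_n=\delta+\epsilon_n$.

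Since the inputs are independent,
\begin{equation}\label{near}
n(C_1-\delta_n)\le I(\x_1^n;\y_1^n)\le I(\x_1^n;\y_1^n\,|\,\x_2^n)=J_1(\bG_1).
\end{equation}
So Lemma \ref{le:rep} applies with $\bH=\bH_1$ and $\w^n=\bH_2\x_2^n$. With $\g\sim\CN(\bO,\bI+\Sig_1)$, we get
\begin{align*}
n(C_1-\delta_n)&\le h(\y_1^n)-h(\bH_2\x_2^n+\z_1^n)\\
&\stackrel{(a)}\le h(\bH_2\x_2^n+\g^n)-h(\bH_2\x_2^n+\z_1^n)+n\big(\eta_1(\delta_n)-\delta_n\big)\\
&\stackrel{(b)}= nC_1+J_2(\bG_2-\bQ)-J_2(\bG_2)+n\big(\eta_1(\delta_n)-\delta_n\big).
\end{align*}
Step (a) is Lemma \ref{le:rep}. In step (b) we used $h(\g^n)-h(\z_1^n)=nC_1$, and the fact that whitening $\g$ gives the Gram matrix $\bH_2^\dagger(\bI+\Sig_1)^{-1}\bH_2=\bG_2-\bQ$. Therefore
\begin{equation}\label{flat}
J_2(\bG_2)-J_2(\bG_2-\bQ)\le n\,\eta_1(\delta_n).
\end{equation}

Inequality (\ref{flat}) says that adding $\bQ$ to the Gram matrix reveals almost nothing. By Lemma \ref{le:J}(b), each further copy of $\bQ$ reveals no more than the first. By Lemma \ref{le:J}(c),
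\[
J_2(\bG_2-\bQ)\le n\log|\bI+(\bG_2-\bQ)\bS_2|=n(T_1-C_1).
\]
Adding the $k+1$ increments gives
\begin{equation}\label{sat}
J_2(\bG_2+k\bQ)\le n\,\theta_k(\delta_n).
\end{equation}
Now let $\bG\succeq\bO$ be arbitrary. Using monotonicity, Lemma \ref{le:J}(d), and then (\ref{sat}) with Lemma \ref{le:psi}(c),
\begin{align}
J_2(\bG)\le J_2(\bG+k\bQ)&\le J_2(\bG_2+k\bQ)+n\,\psi(\bG+k\bQ,\bG_2+k\bQ;\bS_2)\nonumber\\
&\le n\,\theta_k(\delta_n)+n\,\psi(\bG,\bG_2;\bS_{2,k}).\label{key}
\end{align}
Since $I(\x_2^n;\y_2^n)\le J_2(\bG_4)$, taking $\bG=\bG_4$ and $n\to\infty$ proves (\ref{O1}).

For the other two bounds we need the information that $\x_1^n$ leaves at receiver 2. By Lemma \ref{le:J}(d) and Lemma \ref{le:psi}(b),
\begin{equation}\label{leak}
J_1(\bG_3)\ge n\big(C_1-\delta_n-\psi(\bG_1,\bG_3;\bS_1)\big)=n\big(\log|\bI+\bG_3\bS_1|-\delta_n'\big),
\end{equation}
where $\delta_n'=\delta_n+\psi(\bG_3,\bG_1;\bS_1)$. Let $\g_2\sim\CN(\bO,\bI+\bH_3\bS_1\bH_3^\dagger)$. Then (\ref{leak}) gives $h(\bH_3\x_1^n+\z_2^n)\ge h(\g_2^n)-n\delta_n'$. It also lets us apply Lemma \ref{le:rep} with $\bH=\bH_3$ and $\w^n=\bH_4\x_2^n$. Hence
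\begin{align*}
I(\x_2^n;\y_2^n)&=h(\y_2^n)-h(\bH_3\x_1^n+\z_2^n)\\
&\le h(\bH_4\x_2^n+\g_2^n)-h(\g_2^n)+n\,\eta_2(\delta_n')
=J_2(\widetilde\bG_4)+n\,\eta_2(\delta_n').
\end{align*}
Bounding $J_2(\widetilde\bG_4)$ by Lemma \ref{le:J}(c) and by (\ref{key}) proves (\ref{O2}).

Next, $I(\x_2^n;\y_2^n)=I(\x_1^n,\x_2^n;\y_2^n)-J_1(\bG_3)$, so the first inequality in (\ref{leak}) gives
\[
n(R_1+R_2-2\epsilon_n)\le I(\x_1^n,\x_2^n;\y_2^n)+n\,\psi(\bG_1,\bG_3;\bS_1).
\]
The stacked input $(\x_1,\x_2)$ satisfies the constraint $\diag(\bS_1,\bS_2)$, because its parts are independent with zero means. Lemma \ref{le:J}(c) then bounds the mutual information by $nT_2$. Apply it again with
\[
\bG=\diag(\bO,k\bQ),\qquad \bD=[\bH_3\ \bH_4]^\dagger[\bH_3\ \bH_4].
\]
With monotonicity and the determinant identity of Lemma \ref{le:psi}(c), this gives
\[
I(\x_1^n,\x_2^n;\y_2^n)\le J_2(k\bQ)+n\log|\bI+\bH_3\bS_1\bH_3^\dagger+\bH_4\bS_{2,k}\bH_4^\dagger| .
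\]
By (\ref{sat}), $J_2(k\bQ)\le n\,\theta_k(\delta_n)$. This proves (\ref{O3}).

Finally, $\bI-(\bI+\Sig_1)^{-1}$ is positive semi-definite and has the same null space as $\Sig_1$, which is that of $\bS_1\bH_1^\dagger$. So $\bQ\bS_2^{1/2}$ and $\bS_1\bH_1^\dagger\bH_2\bS_2^{1/2}$ have the same null space. Lemma \ref{le:psi}(c) gives $\bS_{2,k}\to\bar\bS_2$.

\subsection{Proof of Theorem \ref{th:free} and Proposition \ref{pr:vs}}

The capacity region always lies in the rectangle, so the question is whether it contains $(C_1,C_2)$.

Suppose that it does. Then $\delta=0$, and $\theta_k(0)=T_1-C_1$ for every $k$. Letting $k\to\infty$ in (\ref{O1}) gives (\ref{free1}). Exchanging the users gives (\ref{free2}).

Conversely, assume both conditions. Split user 2 at a matrix $\bK_2$ that is optimal for $\psi(\bG_4,\bG_2;\bar\bS_2)$, with rates
\[
R_{2p}=\log|\bI+\bG_4\bK_2|,\qquad R_{2c}=C_2-R_{2p}.
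\]
By (\ref{optK}), condition (\ref{common}) is exactly (\ref{free1}). Split user 1 in the same way, using (\ref{free2}). Each receiver first decodes the other user's common layer and projects out its private layer. It then has its interference-free channel, on which it decodes its own two layers in succession. This achieves $(C_1,C_2)$.

Under the hypothesis of Proposition \ref{pr:vs}, $\bPi_i$ projects onto the null space of $\bS_i^{1/2}$. Thus $\bar\bS_i=\bO$, and both $\psi$ terms vanish.

\subsection{Proof of Theorem \ref{th:weak}}

By Lemma \ref{le:psi}(b), $\psi(\bG_3,\bG_1;\bS_1)=0$. The converse follows from (\ref{O2}) with $\delta=0$ and $k\to\infty$.

For achievability, user 1 sends a single layer at rate $C_1$. Split user 2 at a matrix $\bK$ that is optimal for $\psi(\widetilde\bG_4,\bG_2;\bar\bS_2)$, with rates
\[
R_{2p}=\log|\bI+\widetilde\bG_4\bK|,\qquad
R_{2c}=\min\big\{\log|\bI+\widetilde\bG_4\bS_2|-R_{2p},\ T_1-C_1-\log|\bI+\bG_2\bK|\big\}.
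\]
Receiver 1 succeeds by (\ref{common}). Receiver 2 treats $\x_1$ as noise and decodes its two layers in succession. By (\ref{optK}), $R_{2c}+R_{2p}$ equals (\ref{weak}).

\subsection{Proof of Theorem \ref{th:strong}}

Now $\psi(\bG_1,\bG_3;\bS_1)=0$. The first entry of (\ref{strong}) is always an upper bound, and the second is one by (\ref{O3}).

If $\bar\bS_2=\bS_2$, then $\rho=0$ by (\ref{factor}), and the last two entries repeat the first two. If $\bH_2\bar\bS_2=\bO$, then $\rho=T_1-C_1$ and $\psi(\bG_4,\bG_2;\bar\bS_2)=\log|\bI+\bG_4\bar\bS_2|$. The last two entries then follow from (\ref{O1}) and (\ref{O3}) with $\delta=0$ and $k\to\infty$. This proves the converse.

For achievability, user 1 sends a single layer at rate $C_1$, and user 2 is split at $\bar\bS_2$. Receiver 1 succeeds if $R_{2c}\le\rho$. Receiver 2 decodes its two layers simultaneously with $\x_1$, but needs only its own message. Put
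\[
\alpha=\log|\bI+\bG_4\bar\bS_2|,\qquad
\beta=\log|\bI+\bH_3\bS_1\bH_3^\dagger+\bH_4\bar\bS_2\bH_4^\dagger|-C_1 .
\]
Strong alignment gives $\beta\ge0$. Receiver 2 succeeds if
\[
R_{2p}\le\alpha,\qquad R_{2p}\le\beta,\qquad R_{2c}+R_{2p}\le C_2,\qquad R_{2c}+R_{2p}\le T_2-C_1 .
\]
Let $R$ be the right side of (\ref{strong}), and take $R_{2p}=\min\{\alpha,\beta,R\}$ and $R_{2c}=R-R_{2p}$. These four constraints hold. Also $R_{2c}\le\rho$, because $R\le\rho+\min\{\alpha,\beta\}$.

\subsection{Proof of Theorem \ref{th:non}}

Since $\bar\bS_2=\bO$, the bounds (\ref{O1}) and (\ref{O3}) give $R_2^*\le\rho'$.

For achievability, user 2 sends a single layer at rate $\rho'$. Split user 1 at $\bK$, with $R_{1p}=\log|\bI+\bG_1\bK|$ and $R_{1c}=C_1-R_{1p}$. Receiver 1 can decode $\x_2$ first, because $\rho'\le T_1-C_1$, and it then decodes its own layers. Receiver 2 treats $\vv_1$ as noise and decodes $\x_2$ simultaneously with $\vu_1$, without needing $\vu_1$. This requires (\ref{noncond}) and
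\[
\rho'+R_{1c}\le T_2-\log|\bI+\bG_3\bK| .
\]
By (\ref{optK}), the last inequality is $\rho'\le T_2-C_1+\psi(\bG_1,\bG_3;\bS_1)$, which holds.

\subsection{Proof of Theorem \ref{th:Z}}

Split user 2 at any $\bK\preceq\bS_2$. Let both receivers decode $\vu_2$ first, and let receiver 1 treat $\vv_2$ as noise. The largest common rate is the smaller of the two sides of (\ref{Zcond}). The resulting sum rate is $\min\{f_1(\bK),f_2(\bK)\}$, where
\begin{align*}
f_1(\bK)&=T_1+\log|\bI+\bG_4\bK|-\log|\bI+\bG_2\bK|,\\
f_2(\bK)&=C_2+\log|\bI+\Sig_1+\bH_2\bK\bH_2^\dagger|-\log|\bI+\bG_2\bK| .
\end{align*}

(a) Condition (\ref{Zcond}) says that $f_1(\bK)\le f_2(\bK)$. So $T_1+\psi(\bG_4,\bG_2;\bS_2)$ is achievable. It is an upper bound by (\ref{O3}) with the users exchanged.

For the other two parts, put $\bN_m=\bH_m\bS_2^{1/2}$ for $m=2,4$.

(b) Sufficiency is \cite[Theorems 1 and 3]{SCKP}. Suppose that neither condition holds. Then some unit vector $\e$ has $\|\bN_4\e\|>\|\bN_2\e\|$. Take $\bK=\epsilon\,\bS_2^{1/2}\e\e^\dagger\bS_2^{1/2}$. We have $f_1(\bK)>T_1$ for $0<\epsilon\le1$, and $f_2(\bK)\to C_1+C_2>T_1$ as $\epsilon\to0$. So a sum rate above $T_1$ is achievable.

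(c) The stated rate equals both $f_1(\bS_2)$ and $f_2(\bS_2)$. It is the sum-rate capacity if $\bH_2$ is aligned weak, by \cite[Theorem 5]{SCKP}. If $\Sig_1\bN_2=\bO$, it equals $C_1+C_2$.

Suppose that neither condition holds, and take $\bK=\bS_2^{1/2}(\bI-\epsilon\,\e\e^\dagger)\bS_2^{1/2}$. At $\epsilon=0$,
\begin{align*}
\frac{df_1}{d\epsilon}&=\e^\dagger\big[(\bI+\bN_4^\dagger\bN_4)^{-1}-(\bI+\bN_2^\dagger\bN_2)^{-1}\big]\e,\\
\frac{df_2}{d\epsilon}&=\e^\dagger\bN_2^\dagger\big[(\bI+\bN_2\bN_2^\dagger)^{-1}-(\bI+\Sig_1+\bN_2\bN_2^\dagger)^{-1}\big]\bN_2\e .
\end{align*}
The first derivative is positive on a nonempty open set of vectors $\e$, because $\bN_2^\dagger\bN_2\not\preceq\bN_4^\dagger\bN_4$. The second is positive unless $\e$ is in the null space of
\[
\Sig_1(\bI+\bN_2\bN_2^\dagger)^{-1}\bN_2=\Sig_1\bN_2(\bI+\bN_2^\dagger\bN_2)^{-1}.
\]
This is a proper subspace, since $\Sig_1\bN_2\ne\bO$. So some $\e$ makes both derivatives positive, and a larger sum rate is achievable.

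\subsection{Proof of Propositions \ref{pr:power} and \ref{pr:miso}}

A code that satisfies (\ref{cov}) with $\bS_i\in\mathcal P_i$ also satisfies the constraint $\mathcal P_i$. So achievability follows from Theorems \ref{th:free}--\ref{th:strong}.

For the converse, fix a rate pair in the capacity region. Take codes of growing length whose rates tend to this pair and whose error probabilities tend to zero. By compactness, along a subsequence their average second-moment matrices converge to some $\bS_i\in\mathcal P_i$. For each $\epsilon>0$, these codes eventually satisfy (\ref{cov}) with $\bS_i+\epsilon\bI$. The proof of Theorem \ref{th:outer} applies along the subsequence.

For fixed $k$, the bounds (\ref{O1})--(\ref{O3}) and $R_i\le C_i$ are continuous in $(\bS_1,\bS_2)$. Letting $\epsilon\to0$ shows that they hold at $(\bS_1,\bS_2)$, for every $k$ and for both orderings of the users. If $R_i$ is the single-user capacity under $\mathcal P_i$, then $\bS_i\in\mathcal P_i^*$ and $R_i=C_i$. The converses of Theorems \ref{th:free}--\ref{th:strong} use only these bounds, so they apply at $(\bS_1,\bS_2)$. This proves Proposition \ref{pr:power}.

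In Proposition \ref{pr:miso}, the set $\mathcal P_1^*$ consists of one matrix of rank one. Alignment then compares two scalars, so $\bH_3$ is aligned weak or aligned strong. If $r_1=1$, then $\bS_1\bH_1^\dagger$ is a nonzero column, and $\bS_1\bH_1^\dagger\bH_2\bar\bS_2=\bO$ forces $\bH_2\bar\bS_2=\bO$. If $t_2=1$, then $\bar\bS_2$ is $0$ or $\bS_2$. Thus Theorem \ref{th:weak} or Theorem \ref{th:strong} applies for every $\bS_2$. The other corner follows by symmetry.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{le:psi}}

Let $\bA=\bI+\bS^{1/2}\bG\bS^{1/2}$ and $\bB=\bI+\bS^{1/2}\bG'\bS^{1/2}$. For $\bS\succ\bO$, the matrix in (\ref{psi}) is similar to $\bB^{-1}\bA$. By continuity, the two have the same eigenvalues for all $\bS\succeq\bO$. These eigenvalues are positive and depend continuously on the data.

Diagonalize $\bA$ and $\bB$ simultaneously:
\begin{equation}\label{diag}
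\bB=\bW\bW^\dagger,\qquad \bA=\bW\Lam\bW^\dagger,\qquad\Lam=\diag(\lambda_m).
\end{equation}
Let $\bE$ consist of the columns of $(\bW^\dagger)^{-1}$ with $\lambda_m>1$. Let the columns of $\bU$ be an orthonormal basis of their span, and put $\bK=\bS^{1/2}\bU\bU^\dagger\bS^{1/2}$. If there are no such columns, put $\bK=\bO$. Then $\bK\preceq\bS$ and
\[
\frac{|\bI+\bG\bK|}{|\bI+\bG'\bK|}=\frac{|\bU^\dagger\bA\bU|}{|\bU^\dagger\bB\bU|}
=\frac{|\bE^\dagger\bA\bE|}{|\bE^\dagger\bB\bE|}=\prod_{\lambda_m>1}\lambda_m .
\]
This proves (a).

For (b), all $\lambda_m\le1$ if and only if $\bA\preceq\bB$. Exchanging $\bG$ and $\bG'$ inverts the eigenvalues, which gives the identity.

For (c), we have
\[
\bI+(\bG+\bD)\bS=(\bI+\bG\bS_{\bD})(\bI+\bD\bS),
\]
and likewise for $\bG'$. This gives the determinant identity. It also shows that the matrices defining the two values of $\psi$ are similar. Positivity and the limit follow from
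\[
\bS_{k\bD}=\bS^{1/2}\big(\bI+k\bS^{1/2}\bD\bS^{1/2}\big)^{-1}\bS^{1/2}.
\]

\subsection{Proof of Lemma \ref{le:J}}

(a) By the polar decomposition, the projection of $\bH\x+\z$ onto the range of $\bH$ is an isometric image of the projection of $(\bH^\dagger\bH)^{1/2}\x+\z$ onto the range of $\bH^\dagger\bH$, in distribution given $\x$. The remaining components are independent noise. This proves the first claim.

Write $\y_{\bG}$ for an observation with Gram matrix $\bG$. Stacking shows that two observations $\y_{\bG},\y_{\bD}$ with independent noises carry the information $J(\bG+\bD)$. Hence
\begin{equation}\label{incr}
J(\bG+\bD)-J(\bG)=I(\x^n;\y_{\bD}^n\,|\,\y_{\bG}^n)=h(\y_{\bD}^n\,|\,\y_{\bG}^n)-h(\z^n)\ge0 .
\end{equation}

(b) Replacing $\bG$ by $\bG'$ in (\ref{incr}) adds $\y^n_{\bG'-\bG}$ to the conditioning, which cannot increase the entropy.

(c) Let $\bM$ be the matrix of the best linear estimate of $\y_{\bD}$ from $\y_{\bG}$ when the input is $\CN(\bO,\bS)$. Let $\boldsymbol\Gamma$ be the error covariance in that case. For the actual input, the average second-moment matrix of $\y_{\bD}-\bM\y_{\bG}$ is at most $\boldsymbol\Gamma$. Therefore
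\[
h(\y_{\bD}^n\,|\,\y_{\bG}^n)\le h(\y_{\bD}^n-\bM\y_{\bG}^n)\le n\log|\pi e\,\boldsymbol\Gamma| .
\]
So (\ref{incr}) is at most its value for i.i.d.\ $\CN(\bO,\bS)$ input, which is the stated bound.

(d) Assume first that $\bS\succ\bO$. Using (\ref{diag}), put
\[
\bA'=\bW\diag(\max\{\lambda_m,1\})\bW^\dagger,\qquad \bG''=\bS^{-1/2}(\bA'-\bI)\bS^{-1/2}.
\]
Then $\bA'\succeq\bA$ and $\bA'\succeq\bB$, so $\bG''\succeq\bG$ and $\bG''\succeq\bG'$. By (a) and (c),
\[
J(\bG)-J(\bG')\le J(\bG'')-J(\bG')\le n\log\frac{|\bA'|}{|\bB|}=n\,\psi(\bG,\bG';\bS).
\]
For singular $\bS$, apply this to $\bS+\epsilon\bI$ and let $\epsilon\to0$.

\subsection{Proof of Lemma \ref{le:rep}}

The second-moment constraint and the hypothesis bound the relative entropy:
\[
D(\bH\x^n+\z^n\,\|\,\g^n)\le n\log|\pi e\,\Sig|-h(\bH\x^n+\z^n)\le n\delta .
\]
Talagrand's inequality \cite{Tal} states the following. If $\nu$ is a real Gaussian law with largest covariance eigenvalue $s$, then any law $\mu$ can be coupled to $\nu$ with mean squared distance at most $2sD(\mu\|\nu)$. Here $s=\sigma/2$. Take such a coupling, independent of $\w^n$. It couples $\va=\w^n+\bH\x^n+\z^n$ and $\vb=\w^n+\g^n$ with
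\[
E\|\va-\vb\|^2\le n\sigma\delta .
\]

Since $\Sig\succeq\bI$, the vector $\vb$ has the law of $\vu+\z'$, where $\z'\sim\CN(\bO,\bI)$ has dimension $nr$ and is independent of $\vu$. Let $\phi$ be minus the logarithm of the density of $\vb$, viewed as a function on $\mathbb R^{2nr}$. The function
\[
\|\y\|^2-\phi(\y)=-nr\log\pi+\log E\exp\big(2\,\mathrm{Re}\,\y^\dagger\vu-\|\vu\|^2\big)
\]
is convex. Hence
\[
\phi(\va)\le\phi(\vb)+\langle\nabla\phi(\vb),\va-\vb\rangle+\|\va-\vb\|^2 .
\]
Also $\nabla\phi(\y)=2E[\z'\,|\,\vu+\z'=\y]$, so $E\|\nabla\phi(\vb)\|^2\le4nr$. By the nonnegativity of relative entropy and the Cauchy--Schwarz inequality,
\[
h(\va)\le E\phi(\va)\le h(\vb)+2\sqrt{nr}\,\sqrt{n\sigma\delta}+n\sigma\delta .
\]

\end{document}
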